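\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\seqn}[1]{\langle#1\colon n\in\N\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On Josefson--Nissenzweig sequences on subsets of products}
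\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\k{a}kol, Sobota, and Zdomskyy proved that a product of two infinite compact spaces carries a JN-sequence, that is, a weak* null sequence of normalized finitely supported measures. We show that such a sequence can be placed on any subset of a pseudocompact subspace of a product $X\times Y$, unless this subset is a finite union of graphs of partial functions from $X$ to $Y$ or from $Y$ to $X$. If the factors carry no JN-sequences, then this condition is also necessary. The same holds for any finite number of factors. We also solve three problems on the limits of the original theorem. We determine all metrizable compact spaces $M$ for which $C_p(M)$ is complemented in $C_p(\beta\N\times\beta\N)$. We construct in ZFC an infinite pseudocompact space, and consistently an infinite countably compact space, none of whose finite powers carries a JN-sequence.
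\end{abstract}

\maketitle

\section{Introduction}

All topological spaces in this paper are Tychonoff. We write $C_p(X)$ for the space $C(X)$ of continuous real functions on $X$ with the pointwise topology, $C_p^*(X)$ for its subspace of bounded functions, and $(c_0)_p$ for $c_0$ with the topology of $\R^\N$. A \textit{JN-sequence} on $X$ is a sequence $\seqn{\mu_n}$ of finitely supported signed measures such that $\|\mu_n\|=1$ for all $n$ and $\mu_n(f)\to0$ for all $f\in C(X)$.

By a theorem of Banakh, K\k{a}kol, and \'Sliwa \cite[Theorem 1]{BKS}, $X$ carries a JN-sequence if and only if $C_p(X)$ contains a complemented copy of $(c_0)_p$. The space $\beta\N$ carries no JN-sequence \cite{BKS}. Its square does, by the main result of \cite{KSZ}.

\begin{theorem}[K\k{a}kol--Sobota--Zdomskyy]\label{thm:ksz}
The product of any two infinite compact spaces carries a JN-sequence.
\end{theorem}

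This implies the theorem of Cembranos \cite{Cem} and Freniche \cite{Fre} that $c_0$ is complemented in $C(K\times L)$ for infinite compact $K$ and $L$. Theorem \ref{thm:ksz} has been improved in two ways. K\k{a}kol, Marciszewski, Sobota, and Zdomskyy \cite{KMSZ} extended it to pseudocompact products $X\times Y$ of infinite spaces. K\k{a}kol and \'Sliwa \cite{KS} computed the largest value that the measures from \cite{KSZ} take on a rectangle, and showed that the supports can be placed in any prescribed finite rectangles whose sides grow to infinity.

In all these results the measures live on full finite rectangles inside a pseudocompact product. We remove both restrictions, and arrive at a condition which is necessary as well as sufficient.

Let $X=X_1\times\dots\times X_d$, with projections $\pi_i$. Call a set $S\subseteq X$ \textit{thin} if it is a finite union of sets on each of which some $\pi_i$ is one-to-one. For $d=2$ this says that $S$ is a finite union of graphs of partial functions from $X_1$ to $X_2$ or from $X_2$ to $X_1$. The \textit{cut norm} of a finitely supported measure $\mu$ on $X$ is
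\[\cut{\mu}=\sup\big\{|\mu(u_1\otimes\dots\otimes u_d)|\colon\ u_i\colon X_i\to[-1,1]\text{ arbitrary functions}\big\},\]
where $(u_1\otimes\dots\otimes u_d)(x)=u_1(x_1)\cdots u_d(x_d)$.

\begin{theorem}\label{thm:main}
Let $X=X_1\times\dots\times X_d$, and let $S$ be a subset of a pseudocompact subspace of $X$.
\begin{enumerate}[(1)]
\item If $S$ is not thin, then there are pairwise disjoint finite sets $F_n\subseteq S$ and signs $s_n(z)=\pm1$ such that the measures
\[\mu_n=\frac{1}{|F_n|}\sum_{z\in F_n}s_n(z)\,\delta_z\]
form a JN-sequence on $X$.
\item Assume that no $X_i$ carries a JN-sequence. Then a sequence $\seqn{\mu_n}$ of normalized measures with finite supports in $S$ is a JN-sequence on $X$ if and only if $\cut{\mu_n}\to0$. Such a sequence exists if and only if $S$ is not thin.
\end{enumerate}
\end{theorem}

A product of two infinite sets is not thin. So the case $d=2$, $S=X$ gives Theorem \ref{thm:ksz} and its extension from \cite{KMSZ}. In general, however, $X$ need not be pseudocompact and $S$ need not contain even a $2\times2$ rectangle. For example, $S$ can be a disjoint union of the incidence relations of finite projective planes of growing order, placed anywhere in a product of two infinite compact spaces. For closed sets we get the following.

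\begin{corollary}\label{cor:closed}
Let $Z$ be a closed subset of a finite product of compact spaces. If $Z$ is not thin, then $C_p(Z)$ contains a complemented copy of $(c_0)_p$. For closed sets $Z\subseteq(\beta\N)^d$ the converse holds too.
\end{corollary}

The combinatorial part of Theorem \ref{thm:main} is classical: thin sets are the $V$-Sidon sets of Varopoulos \cite{Var}. What we add is their connection with JN-sequences, and a version of Glicksberg's theorem for pseudocompact \textit{subspaces} of products (Proposition \ref{prop:approx}).

It is natural to ask whether $(c_0)_p$ can be replaced by a larger space. Plebanek, Rondo\v{s}, and Sobota \cite{PRS} proved that the Banach space $C(\beta\N\times\beta\N)$ contains a complemented copy of $C(M)$ for every metrizable compact $M$. They asked for which such $M$ the same is true in the pointwise topology \cite[Section 4.3]{PRS}, and they ruled out all uncountable $M$. Part (2) of Theorem \ref{thm:main} leads to the complete answer. Below, $M^{(k)}$ is the $k$-th Cantor--Bendixson derivative of $M$.

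\begin{theorem}\label{thm:metric}
Let $K$ be a product of $d\ge2$ infinite compact spaces which carry no JN-sequences, e.g. $K=\beta\N\times\beta\N$. For a non-empty metrizable compact space $M$ the following are equivalent:
\begin{enumerate}[(1)]
\item $C_p(K)$ contains a complemented copy of $C_p(M)$;
\item there is a continuous linear surjection of $C_p(K)$ onto $C_p(M)$;
\item $M^{(k)}=\emptyset$ for some $k\in\N$.
\end{enumerate}
\end{theorem}

In particular, $C_p([0,\omega^\omega])$ is not a continuous linear image of $C_p(\beta\N\times\beta\N)$.

One may also ask whether compactness of the \textit{factors} in Theorem \ref{thm:ksz} can be weakened. Under an extra set-theoretic assumption, \cite[Theorem 1.5]{KMSZ} gives an infinite pseudocompact space whose square carries no JN-sequence. Problem 1.6 of \cite{KMSZ} asks whether it is consistent that no such space exists. Problem 1.7 asks whether it is consistent that such a space is countably compact. Both problems are posed for $C_p$ and for $C_p^*$. The next theorem answers the first negatively and the second positively, for all finite powers at once. The equality $\hh=\cc$ follows from the Continuum Hypothesis and from Martin's axiom.

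\begin{theorem}\label{thm:examples}
There is, in ZFC, an infinite pseudocompact space $X$ such that for every $d\ge1$ neither $C_p(X^d)$ nor $C_p^*(X^d)$ contains a complemented copy of $(c_0)_p$. If $\hh=\cc$, then there is a countably compact space $X$ with this property.
\end{theorem}

We do not know whether the assumption in the last sentence is needed.

\begin{question}
Is there, in ZFC, an infinite countably compact space whose square carries no JN-sequence?
\end{question}

\section{Proof of Theorem \ref{thm:main}}

From now on a \textit{measure} is a finitely supported signed measure $\mu=\sum_x\mu(\{x\})\delta_x$. Its variation is $|\mu|=\sum_x|\mu(\{x\})|\delta_x$, its norm is $\|\mu\|=|\mu|(X)$, and $\mu(f)$ is defined for every real function $f$. By $C_b(X)$ we denote the Banach space of bounded continuous functions on $X$.

A sequence $\seqn{\mu_n}$ of measures on $X$ is \textit{null} if $\mu_n(f)\to0$ for all $f\in C(X)$, and \textit{b-null} if this holds for all $f\in C_b(X)$. A normalized b-null sequence is a \textit{BJN-sequence}. If $X$ carries no JN-sequence, then every null sequence on $X$ tends to $0$ in norm, since otherwise we could normalize a subsequence. The same is true of BJN-sequences and b-null sequences.

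An \textit{Eberlein compact space} is a space homeomorphic to a weakly compact subset of a Banach space. Finite products of such spaces are Eberlein compact. By Grothendieck's theorem, so is every uniformly bounded compact subset of $C_p(K)$, for $K$ compact. We need two more known results.

\begin{fact}\label{fact:known}
\begin{enumerate}[(a)]
\item \textup{(Reznichenko \cite{Rez})} If $Y$ and $Z$ are pseudocompact, then every continuous real function on $Y\times Z$ extends to a separately continuous function on $\beta Y\times\beta Z$.
\item \textup{(Preiss--Simon \cite{PS})} Every pseudocompact subspace of an Eberlein compact space is compact.
\end{enumerate}
\end{fact}

When $Z$ is the whole product, the next proposition amounts to Glicksberg's theorem \cite{Gli} that $\beta X=\beta X_1\times\dots\times\beta X_d$, which is the tool used in \cite{KMSZ}.

\begin{proposition}\label{prop:approx}
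Let $Z$ be a pseudocompact subspace of $X=X_1\times\dots\times X_d$ and let $f\in C(X)$. Then $f$ can be approximated uniformly on $Z$ by linear combinations of functions $g_1\otimes\dots\otimes g_d$ with $g_i\in C_b(X_i)$.
\end{proposition}

\begin{proof}
The function $f$ is bounded on $Z$. After truncating and scaling we may assume that $|f|\le1$ on $X$. This settles the case $d=1$.

Let $d=2$. Define a continuous function $F\colon Z\times Z\to[-1,1]$ by
\[F(z,w)=f\big(\pi_1(z),\pi_2(w)\big),\]
so that $F(z,z)=f(z)$. Let $\widehat F$ be its separately continuous extension to $\beta Z\times\beta Z$. Using the density of $Z$ in one variable at a time, we see that $|\widehat F|\le1$. The map
\[\Theta\colon\beta Z\to C_p(\beta Z)\times C_p(\beta Z),\qquad\Theta(\xi)=\big(\widehat F(\xi,\cdot),\widehat F(\cdot,\xi)\big),\]
is continuous, so $\Theta[\beta Z]\times[-1,1]$ is Eberlein compact. Its subspace
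\[G=\big\{(\Theta(z),f(z))\colon z\in Z\big\}\]
is a continuous image of $Z$. By Fact \ref{fact:known}(b), $G$ is compact.

For $w\in Z$ consider the two continuous functions on $G$ which send $(\Theta(z),f(z))$ to $F(z,w)$ and to $F(w,z)$, respectively. These functions separate the points of $G$. Indeed, suppose that $F(z,w)=F(z',w)$ and $F(w,z)=F(w,z')$ for all $w\in Z$. Then $\Theta(z)=\Theta(z')$ by density, and
\[f(z)=F(z,z)=F(z',z)=F(z',z')=f(z').\]
By the Stone--Weierstrass theorem, the last coordinate function on $G$ is a uniform limit of polynomials in these functions. Thus on $Z$ the function $f$ is a uniform limit of polynomials in the functions $z\mapsto f(\pi_1(z),\pi_2(w))$ and $z\mapsto f(\pi_1(w),\pi_2(z))$, $w\in Z$. Every such polynomial has the required form.

For $d>2$ write $X=X_1\times X'$. By the previous case, $f$ is approximated on $Z$ by finite sums of functions $g\otimes h$ with $g\in C_b(X_1)$ and $h\in C_b(X')$. The projection of $Z$ to $X'$ is pseudocompact, so by induction each $h$ can be approximated on it.
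\end{proof}

For a non-empty finite set $F\subseteq X_1\times\dots\times X_d$ put
\[\kappa(F)=\frac{|F|}{|\pi_1[F]|+\dots+|\pi_d[F]|}.\]
The following proposition is essentially Varopoulos' description of $V$-Sidon sets \cite{Var}. We include the standard proof.

\begin{proposition}\label{prop:thin}
Let $S\subseteq X_1\times\dots\times X_d$.
\begin{enumerate}[(a)]
\item $S$ is thin if and only if $\kappa$ is bounded on the non-empty finite subsets of $S$.
\item For every non-empty finite $F\subseteq S$ there are signs $s(z)=\pm1$ such that the measure $\mu=|F|^{-1}\sum_{z\in F}s(z)\delta_z$ satisfies $\cut{\mu}\le\sqrt{2/\kappa(F)}$.
\item If $S$ is thin, then there is $k$ such that $\|\mu\|\le k\cut{\mu}$ for all measures $\mu$ supported in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $S$ is a union of $k$ sets on each of which some projection is one-to-one, then $\kappa\le k$ on $S$. Conversely, let $\kappa\le k$ on $S$, where $k\in\N$. For $z\in S$ put
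\[T_z=\big\{(i,j,\pi_i(z))\colon 1\le i\le d,\ 1\le j\le k\big\}.\]
For every finite $F\subseteq S$ we have $|\bigcup_{z\in F}T_z|=k\sum_i|\pi_i[F]|\ge|F|$. By the marriage theorem for families of finite sets \cite{Hal}, there is a one-to-one choice $z\mapsto t_z\in T_z$. For fixed $i$ and $j$, the projection $\pi_i$ is one-to-one on the set of those $z$ for which $t_z$ begins with $(i,j)$. These $dk$ sets cover $S$.

(b) Put $m=\sum_i|\pi_i[F]|$, and choose the signs $s(z)$ independently and uniformly at random. By multilinearity, $\cut\mu$ is the maximum of $\mu(u_1\otimes\dots\otimes u_d)$ over the $2^m$ choices of functions $u_i\colon\pi_i[F]\to\{-1,1\}$. For each choice, $|F|\,\mu(u_1\otimes\dots\otimes u_d)$ is a sum of $|F|$ independent random signs. By Hoeffding's inequality it exceeds $\sqrt{2m|F|}$ with probability at most $e^{-m}$. Since $2^me^{-m}<1$, some signs give $\cut\mu\le\sqrt{2m/|F|}$.

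(c) Let $S$ be a union of $k$ sets as in the definition. One of them, say $G$, satisfies $|\mu|(G)\ge\|\mu\|/k$. We may assume that $\pi_1$ is one-to-one on $G$. Let $u_i(x)$, for $2\le i\le d$ and $x\in\pi_i[\supp\mu]$, be independent uniform random signs. For $a\in X_1$ put
\[W_a=\sum_{z\in\supp\mu,\ z_1=a}\mu(\{z\})\,u_2(z_2)\cdots u_d(z_d).\]
The products of signs in this sum are orthonormal and have modulus $1$. Hence $|\mu(\{z\})|\le\mathbb E|W_a|$ whenever $z_1=a$, and so $|\mu|(G)\le\mathbb E\sum_a|W_a|$. Taking $u_1(a)=\sgn W_a$ shows that $\sum_a|W_a|\le\cut\mu$ for every outcome.
\end{proof}

\begin{remark}
The signs in (b) come from a counting argument, but on rectangles they can be given by a formula. Let $d=2$ and $n=2^k$, and identify $n$ points of each factor with $\{0,1\}^k$. The Walsh matrix has operator norm $\sqrt n$, so
\[\mu=\frac1{n^2}\sum_{a,b\in\{0,1\}^k}(-1)^{a\cdot b}\,\delta_{(a,b)}\quad\text{satisfies}\quad\cut\mu\le\frac1{\sqrt n}.\]
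The measures of \cite{KSZ} need $n2^n$ points, rather than $n^2$, to reach this order of magnitude; see \cite[Theorem 1]{KS}. The rate is optimal. Littlewood's inequality \cite{Lit} bounds the $\ell_{4/3}$-norm of the coefficients of $\mu$ by $\sqrt2\cut\mu$. By H\"older's inequality, every normalized measure on $n^2$ points therefore has cut norm at least $1/\sqrt{2n}$.
\end{remark}

We turn to necessity. For a measure $\mu$ on $X\times Y$ and a function $u\colon X\to\R$, define a measure on $Y$ by
\[\mu^u=\sum_{(x,y)}u(x)\,\mu(\{(x,y)\})\,\delta_y.\]
If $u$ is the characteristic function of a point $a$, we call $\mu^u$ the \textit{slice} of $\mu$ at $a$.

\begin{lemma}\label{lem:slice}
Let $u\colon X\to\R$ be bounded. If $X$ carries no JN-sequence and $\seqn{\mu_n}$ is null on $X\times Y$, then $\seqn{\mu_n^u}$ is null on $Y$. The same holds for BJN-sequences and b-null sequences.
\end{lemma}

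\begin{proof}
Fix $g\in C(Y)$ and put $\nu_n=\sum_{(x,y)}g(y)\mu_n(\{(x,y)\})\delta_x$. For every $h\in C(X)$ we have $\nu_n(h)=\mu_n(h\otimes g)\to0$. Hence $\|\nu_n\|\to0$, and so $\mu_n^u(g)=\nu_n(u)\to0$. For the second statement take $g$ and $h$ bounded.
\end{proof}

The gliding hump in the next proof is the one behind the Schur property of injective tensor products of $\ell_1$, cf. \cite{Lus}.

\begin{proposition}\label{prop:cut}
If none of the spaces $X_1,\dots,X_d$ carries a JN-sequence, then $\cut{\mu_n}\to0$ for every null sequence $\seqn{\mu_n}$ on $X_1\times\dots\times X_d$.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=1$ the cut norm is the usual norm, and there is nothing to prove. Let $d\ge2$. Lemma \ref{lem:slice} and the inductive hypothesis have two consequences. First, for all bounded functions $u_i$,
\[\tag{$1$}\mu_n(u_1\otimes\dots\otimes u_d)=\mu_n^{u_1}(u_2\otimes\dots\otimes u_d)\to0.\]
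Second, the slices of $\mu_n$ at any fixed point of any $X_i$ tend to $0$ in the cut norm. So for every finite $A\subseteq X_i$,
\[\tag{$2$}\eta_n(i,A):=\sup\big\{|\mu_n(u_1\otimes\dots\otimes u_d)|\colon\ |u_j|\le1\text{ for all }j,\ u_i=0\text{ off }A\big\}\to0.\]

Suppose that $\cut{\mu_n}>\eps>0$ for infinitely many $n$. By (2) we can choose $n_0<n_1<\dots$ among them so that
\[\eta_{n_k}(i,A_i^k)<\frac{\eps}{4d}\quad\text{for all $i$ and $k$, where}\quad A_i^k=\bigcup_{l<k}\pi_i[\supp\mu_{n_l}].\]
Pick $u_i^k\colon X_i\to[-1,1]$ with $|\mu_{n_k}(u_1^k\otimes\dots\otimes u_d^k)|>\eps$. Let $u_i$ be equal to $u_i^k$ on $A_i^{k+1}\sm A_i^k$ for each $k$, and to $0$ elsewhere.

On $\pi_i[\supp\mu_{n_k}]$ the difference $u_i-u_i^k$ is bounded by $2$ and vanishes off $A_i^k$. Replacing $u_i^k$ by $u_i$, one coordinate at a time, therefore changes the value of $\mu_{n_k}$ by less than $\eps/(2d)$ at each step. Thus $|\mu_{n_k}(u_1\otimes\dots\otimes u_d)|>\eps/2$ for all $k$, contrary to (1).
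\end{proof}

The three propositions now give the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S\subseteq Z\subseteq X$ with $Z$ pseudocompact. Suppose that normalized measures $\mu_n$ are supported in $S$ and $\cut{\mu_n}\to0$. Then $\mu_n(g_1\otimes\dots\otimes g_d)\to0$ for all $g_i\in C_b(X_i)$. Since the $\mu_n$ are normalized and supported in $Z$, Proposition \ref{prop:approx} gives $\mu_n(f)\to0$ for all $f\in C(X)$. So they form a JN-sequence.

(1) If $S$ is not thin, it remains so after finitely many points are removed. By Proposition \ref{prop:thin}(a) there are pairwise disjoint finite sets $F_n\subseteq S$ with $\kappa(F_n)\to\infty$. Proposition \ref{prop:thin}(b) provides signs for which $\cut{\mu_n}\to0$.

(2) The first equivalence follows from the opening paragraph and Proposition \ref{prop:cut}. The second then follows from (1) and Proposition \ref{prop:thin}(c).
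\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
By the Tietze theorem, the JN-sequences on $Z$ are exactly the JN-sequences on the product which are supported in $Z$. Apply Theorem \ref{thm:main} and \cite[Theorem 1]{BKS}.
\end{proof}

\section{Proof of Theorem \ref{thm:metric}}

The argument is in the spirit of the Szlenk index. We show that norms of measures must drop by a fixed amount at each Cantor--Bendixson derivation.

\begin{proof}[Proof of Theorem \ref{thm:metric}]
The implication (1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). Let $T\colon C_p(K)\to C_p(M)$ be a continuous linear surjection. By the Closed Graph Theorem, $T$ is bounded as an operator between the Banach spaces $C(K)$ and $C(M)$. By the Open Mapping Theorem there is $c>0$ with $\|T^*\lambda\|\ge c\|\lambda\|$ for all $\lambda\in C(M)^*$. For $m\in M$ the functional $\nu_m=T^*\delta_m$ is continuous on $C_p(K)$, so it is a finitely supported measure. Also, $\|\nu_m\|\le\|T\|$.

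Let $m_n\to m$ in $M$, with $m_n\ne m$. The measures $\theta_n=\nu_{m_n}-\nu_m$ form a null sequence on $K$, and $\|\theta_n\|\ge2c$. By Proposition \ref{prop:cut}, $\theta_n(\{z\})\to0$ for each $z\in K$. Hence $|\theta_n|(F)\to0$ for the finite set $F=\supp\nu_m$. Since
\[\|\nu_{m_n}\|\ge\|\nu_m\|+\|\theta_n\|-2|\theta_n|(F),\]
we get $\liminf_n\|\nu_{m_n}\|\ge\|\nu_m\|+2c$.

Every point of $M^{(k+1)}$ is the limit of a sequence of other points of $M^{(k)}$. By induction, $\|\nu_m\|\le\|T\|-2ck$ for all $m\in M^{(k)}$. Therefore $M^{(k)}=\emptyset$ for large $k$.

(3)$\Rightarrow$(1). The space $C_p(K)$ contains a complemented copy of $(c_0)_p$ by Corollary \ref{cor:closed}. So it suffices to recall why $C_p(M)$ is finite-dimensional or isomorphic to $(c_0)_p$. By (3), $M$ is countable, hence zero-dimensional. If $M$ is infinite, then the non-empty closed set $M^{(1)}$ is a retract of $M$. Thus $C_p(M)$ is isomorphic to the product of $C_p(M^{(1)})$ and the space of functions vanishing on $M^{(1)}$. Restriction to $M\sm M^{(1)}$ identifies the latter space with $(c_0)_p$. Induction on the least $k$ as in (3) completes the proof.
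\end{proof}

\section{Proof of Theorem \ref{thm:examples}}

We construct spaces $X$ such that no $X^d$ carries a BJN-sequence. This is enough for $C_p(X^d)$, by \cite[Theorem 1]{BKS}. It is also enough for $C_p^*(X^d)$. Indeed, a continuous linear surjection $T\colon C_p^*(X^d)\to(c_0)_p$ is bounded and open as an operator from $C_b(X^d)$ onto $c_0$. Its coordinates then form a b-null sequence of measures with norms bounded away from $0$.

We regard points of $\beta\N$ and $\beta(\N^2)$ as ultrafilters, and write $A^*=\ol A\sm A$ for $A\subseteq\N$. The \textit{columns} of $\N^2$ are the sets $\{n\}\times\N$. Let $p\colon\beta(\N^2)\to\beta\N$ be the continuous extension of the first projection. A \textit{selector} is a subset of $\N^2$ which meets each column in at most one point.

Call a continuous map $\rho\colon X\to\beta(\N^2)$ \textit{separating} if, for $\sigma=p\circ\rho$ and every $x\in X$ with $\sigma(x)\in\N^*$,
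\begin{enumerate}[(S1)]
\item the ultrafilter $\rho(x)$ contains a selector, and
\item $\sigma(y)\neq\sigma(x)$ for all $y\in X\sm\{x\}$.
\end{enumerate}
A sequence $\langle C_n\colon n\in N\rangle$ of finite subsets of $X$ is \textit{coded} by $\rho$ if $\rho$ maps each $C_n$ injectively into a column of $\N^2$, with different columns for different $n$.

\begin{lemma}\label{lem:extend}
If $\langle C_n\colon n\in N\rangle$ is coded by a separating map $\rho$, then for every $d\ge1$ each function $h\colon\bigcup_{n\in N}C_n^d\to[-1,1]$ extends to a continuous function $f\colon X^d\to[-1,1]$.
\end{lemma}

\begin{proof}
The map $\rho$ sends $\bigcup_nC_n$ injectively into $\N^2$, and bounded functions on $\N^2$ extend over $\beta(\N^2)$. So there is $g\in C_b(X)$ with $g(a)=h(a,\dots,a)$ for all $a\in\bigcup_nC_n$. Let $Q$ be the set of non-constant tuples in $\bigcup_nC_n^d$. For $a\in Q$ put
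\[U_a=\{y\in X^d\colon\rho(y_i)=\rho(a_i)\text{ for all }i\}.\]
These clopen sets are pairwise disjoint and contain no constant tuples. We claim that they form a locally finite family. Fix $x\in X^d$ and consider three cases.

Suppose that $\sigma(x_i)\in\N$ for some $i$. Then the neighbourhood $\{y\colon\sigma(y_i)=\sigma(x_i)\}$ of $x$ meets $U_a$ only for $a$ in a single finite set $C_n^d$.

Suppose that all $\sigma(x_i)$ lie in $\N^*$ and $x_i\ne x_j$ for some $i,j$. By (S2) there are disjoint sets $A\in\sigma(x_i)$ and $B\in\sigma(x_j)$. On each $U_a$ we have $\sigma(y_i)=\sigma(y_j)$. Hence the neighbourhood $\{y\colon\sigma(y_i)\in\ol A,\ \sigma(y_j)\in\ol B\}$ meets no $U_a$.

Suppose finally that $x_1=\dots=x_d$ and $\sigma(x_1)\in\N^*$. By (S1) there is a selector $A\in\rho(x_1)$. For $a\in Q$, the points $\rho(a_i)$ lie in one column and are not all equal. Hence the neighbourhood $(\rho^{-1}[\ol A])^d$ meets no $U_a$.

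The claim shows that the function
\[y\mapsto g(y_1)+\sum_{a\in Q}\big(h(a)-g(a_1)\big)\chi_{U_a}(y)\]
is continuous. It extends $h$, and so does its truncation to $[-1,1]$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $X$ carry no BJN-sequence and satisfy the following condition.
\begin{itemize}
\item[$(\star)$] For every $\eps>0$ and every sequence $\seqn{\lambda_n}$ of positive measures of norm at most $1$ with pairwise disjoint supports, there are an infinite $N\subseteq\N$ and a sequence $\langle C_n\colon n\in N\rangle$ coded by a separating map such that $\lambda_n(X\sm C_n)\le\eps$ for all $n\in N$.
\end{itemize}
Then no finite power of $X$ carries a BJN-sequence.
\end{proposition}

\begin{proof}
Let $d\ge2$, assume that $X^{d-1}$ carries no BJN-sequence, and suppose that $\seqn{\mu_n}$ is a BJN-sequence on $X^d$. Let $\tau_n$ be the average of the $d$ marginals of $|\mu_n|$, a probability measure on $X$. By Lemma \ref{lem:slice} and the assumption, the slices of $\mu_n$ at any fixed point tend to $0$ in norm, in each coordinate. Hence $\tau_n(\{a\})\to0$ for every $a\in X$.

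Put $\eps=1/(8d)$. Passing to a subsequence, we may assume that $\tau_n(A_n)\le\eps$, where $A_n=\bigcup_{k<n}\supp\tau_k$. Apply $(\star)$ to the restrictions $\lambda_n$ of $\tau_n$ to $X\sm A_n$. For $n\in N$ we get
\[|\mu_n|(X^d\sm C_n^d)\le d\cdot\tau_n(X\sm C_n)\le2d\eps=\tfrac14.\]
By Lemma \ref{lem:extend} there is a continuous $f\colon X^d\to[-1,1]$ with $f(z)=\sgn\mu_n(\{z\})$ for all $n\in N$ and $z\in C_n^d$. Then $\mu_n(f)\ge\frac34-\frac14$ for all $n\in N$, a contradiction.
\end{proof}

Like the example in \cite{KMSZ}, our first space is built from limits along mutually unrelated ultrafilters. We avoid extra axioms by giving each countable set its own coordinates in a large product, a device borrowed from Shakhmatov \cite{Sha}. The ultrafilters then only have to be pairwise non-isomorphic.

\begin{proposition}\label{prop:pseudo}
There is an infinite pseudocompact space $X$ which carries no BJN-sequence and satisfies $(\star)$.
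\end{proposition}

\begin{proof}
Let $P=(\beta(\N^2))^\cc$. Consider the pairs $(J,\seqn{t_n})$ such that $J\subseteq\cc$ is countable, $t_n\colon J\to\N^2$, and for each $\xi\in J$ the sequence $\seqn{p(t_n(\xi))}$ is eventually constant or eventually one-to-one. There are $\cc$ such pairs. List them as $(J_\alpha,\seqn{t^\alpha_n})$, $\alpha<\cc$.

Two ultrafilters on $\N$ are \textit{isomorphic} if some bijection between a member of one and a member of the other carries the first to the second. There are $2^\cc$ free ultrafilters, and each isomorphism class has at most $\cc$ elements. So we can fix pairwise non-isomorphic $u_\alpha\in\N^*$, $\alpha<\cc$.

There are also $\cc$ pairs $(C,e)$ with $C\subseteq\cc$ countable and $e\colon C\to\N^2$. By recursion assign to them pairwise distinct ordinals $\xi(C,e)\in\cc\sm\bigcup_{\alpha\in C}J_\alpha$. Define $x_\alpha\in P$ by
\[x_\alpha(\xi)=\begin{cases}
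u_\alpha\text{-}\lim_nt_n^\alpha(\xi)&\text{if }\xi\in J_\alpha,\\
e(\alpha)&\text{if }\xi=\xi(C,e)\text{ and }\alpha\in C,\\
(0,0)&\text{otherwise.}
\end{cases}\]
The first two clauses never apply together. The second one shows that the points $x_\alpha$ are pairwise distinct. Put $X=\{x_\alpha\colon\alpha<\cc\}$.

\smallskip
\textit{Every coordinate map $\rho_\xi\colon X\to\beta(\N^2)$ is separating.} Suppose that $p(x_\alpha(\xi))\in\N^*$. Then $\xi\in J_\alpha$, and $n\mapsto p(t^\alpha_n(\xi))$ is one-to-one from some $n_0$ on. The set $\{t_n^\alpha(\xi)\colon n\ge n_0\}$ is a selector belonging to $x_\alpha(\xi)$, which gives (S1). Moreover, $p(x_\alpha(\xi))$ is isomorphic to $u_\alpha$. It therefore determines $\alpha$, which gives (S2).

\smallskip
\textit{$X$ satisfies $(\star)$ and carries no BJN-sequence.} By construction, every function from a countable subset of $X$ to $\N^2$ is a restriction of some $\rho_\xi$. So every sequence of pairwise disjoint finite sets is coded by a separating map, and $(\star)$ holds with $C_n=\supp\lambda_n$. It also follows that every bounded function on a countable set $C\subseteq X$ extends to an element of $C_b(X)$. A BJN-sequence supported in $C$ would thus be a normalized weakly null sequence in $\ell_1(C)$. This is impossible by Schur's theorem.

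\smallskip
\textit{$X$ is pseudocompact.} For a finite partial function $t$ from $\cc$ to $\N^2$, let $[t]$ be the clopen set of all points of $P$ which extend $t$. Every non-empty open subset of $P$ contains some $[t]$. The constant sequence with value $t$ is on our list, so $X$ meets $[t]$. Hence $X$ is dense in $P$.

Suppose that $f\in C(X)$ is unbounded. Choose finite partial functions $s_n$ with $|f|>n$ on $[s_n]\cap X$. Let $J$ be the union of their domains, and extend each $s_n$ to a function $t_n\colon J\to\N^2$. After passing to a diagonal subsequence, we may assume that $(J,\seqn{t_n})$ is on our list, say with index $\alpha$.

Let $z_n\in[s_n]$ be equal to $t_n$ on $J$ and to $x_\alpha$ elsewhere. Then $x_\alpha=u_\alpha\text{-}\lim_nz_n$. So every open neighbourhood $V$ of $x_\alpha$ in $P$ meets infinitely many sets $[s_n]$. By density, $V$ meets infinitely many sets $[s_n]\cap X$. Thus $f$ is unbounded on every neighbourhood of $x_\alpha$, which contradicts its continuity.
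\end{proof}

The second space lies in $\beta\N$. To verify $(\star)$ there, we first separate the supports by clopen sets. Compare the construction of JN-sequences with discrete union of supports in \cite[Theorem 1.2]{MSZ}.

\begin{lemma}\label{lem:disjoint}
Let $\seqn{\lambda_n}$ be positive measures on $\beta\N$ of norm at most $1$ with pairwise disjoint supports, and let $\eps>0$. Then there are $n_0<n_1<\dots$ and pairwise disjoint clopen sets $W_k$ such that $\lambda_{n_k}(\beta\N\sm W_k)\le\eps$ for all $k$.
\end{lemma}

\begin{proof}
We first show that for every $c\in\beta\N$, $\delta>0$, and infinite $I\subseteq\N$, there is a clopen $U\ni c$ with $\lambda_n(U)<2\delta$ for infinitely many $n\in I$. Put
\[\gamma=\inf\big\{\liminf\nolimits_{n\in I}\lambda_n(U)\colon U\ni c\text{ clopen}\big\}.\]
Choose a clopen $U_0\ni c$ and an infinite $I'\subseteq I$ with $\lambda_n(U_0)<\gamma+\delta$ for $n\in I'$. Recursively choose $m_0<m_1<\dots$ in $I'$ and clopen neighbourhoods $U_0\supseteq U_1\supseteq\dots$ of $c$ such that
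\[\lambda_{m_k}(U_k)>\gamma-\delta\qquad\text{and}\qquad U_{k+1}\cap\supp\lambda_{m_k}=\emptyset.\]
This is possible because $c$ lies in at most one support. The sets $O_k=U_k\sm U_{k+1}$ are pairwise disjoint, and $\lambda_{m_k}(O_k)>\gamma-\delta$. Since $\beta\N$ is extremally disconnected, the closures of $\bigcup_kO_{2k}$ and $\bigcup_kO_{2k+1}$ are disjoint clopen sets. One of them, call it $O$, misses $c$. Then $U=U_0\sm O$ satisfies $\lambda_{m_k}(U)<2\delta$ for all $k$ of the corresponding parity.

Applying this finitely many times, we obtain the same statement for a finite set in place of $c$. So we can choose recursively numbers $n_k$, clopen sets $V_k\supseteq\supp\lambda_{n_k}$, and infinite sets $I_0\supseteq I_1\supseteq\dots$ such that $\lambda_n(V_k)<\eps2^{-k-1}$ for $n\in I_k$, and $n_k<n_{k+1}\in I_k$. The sets $W_k=V_k\sm\bigcup_{j<k}V_j$ are as required.
\end{proof}

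A family of infinite subsets of a countable set $D$ is \textit{dense} if every infinite subset of $D$ contains one of its members. It is \textit{open} if it contains every infinite subset of $D$ which is almost contained in one of its members. The cardinal $\hh$ is the least number of dense open families with empty intersection; see \cite{Bla}.

\begin{proposition}\label{prop:cc}
Assume $\hh=\cc$. There is a countably compact space $X$, with $\N\subseteq X\subseteq\beta\N$, which carries no BJN-sequence and satisfies $(\star)$.
\end{proposition}

\begin{proof}
Let $r_\alpha$, $\alpha<\cc$, list all functions $\N\to\N^2$ whose range meets each column in a finite set. Let $\rho_\alpha\colon\beta\N\to\beta(\N^2)$ be the extension of $r_\alpha$, and put $\sigma_\alpha=p\circ\rho_\alpha$. Note that $\sigma_\alpha(x)\in\N$ implies $\rho_\alpha(x)\in\N^2$.

We choose recursively infinite sets $N_\alpha\subseteq\N$ and points $x_\alpha\in\beta\N$. Write $X_\alpha=\N\cup\{x_\gamma\colon\gamma<\alpha\}$. We maintain the following condition, which is clearly preserved at limit stages.
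\begin{itemize}
\item[$(\dagger)$] If $\gamma<\alpha$, $x\in X_\alpha$, and $\sigma_\gamma(x)\in N_\gamma^*$, then $\rho_\gamma(x)$ contains a selector, and $\sigma_\gamma(y)\ne\sigma_\gamma(x)$ for all $y\in X_\alpha\sm\{x\}$.
\end{itemize}
At stage $\alpha$ we are given a countably infinite set $D\subseteq X_\alpha$, and $x_\alpha$ will be an accumulation point of $D$. Since $\cc^{\aleph_0}=\cc$ and $\cc$ has uncountable cofinality, the usual bookkeeping ensures that each countably infinite subset of $X=X_\cc$ is treated at some stage. So $X$ will be countably compact.

\smallskip
\textit{Stage $\alpha$.} Since $|X_\alpha|<\cc$, an almost disjoint family of size $\cc$ has a member $N_\alpha$ with $N_\alpha^*\cap\sigma_\alpha[X_\alpha]=\emptyset$. Now the statement in $(\dagger)$ holds on $X_\alpha$ for all $\gamma\le\alpha$.

For an infinite $E\subseteq D$ let $E'$ be the set of its accumulation points in $\beta\N$. Recall that $|E'|=2^\cc$. For $\gamma\le\alpha$ let $\mathcal D_\gamma$ consist of the infinite sets $E\subseteq D$ which satisfy one of the following:
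\begin{enumerate}[(a)]
\item $\sigma_\gamma[E']\cap N_\gamma^*=\emptyset$;
\item $\sigma_\gamma$ is one-to-one on $E'$, and $\rho_\gamma(x)$ contains a selector for each $x\in E'$.
\end{enumerate}
The family $\mathcal D_\gamma$ is open. To see that it is dense, take an infinite $E\subseteq D$. If $\sigma_\gamma$ maps an infinite subset of $E$ outside $\ol{N_\gamma}$, or to a single point of $N_\gamma$, then this subset satisfies (a).

Otherwise, by $(\dagger)$, there are $e_k\in E$ such that the points $\sigma_\gamma(e_k)$ are pairwise distinct and lie in $\ol{N_\gamma}$. Passing to a subsequence, we may assume that these points form a discrete set. So there are pairwise disjoint sets $M_k\in\sigma_\gamma(e_k)$. It follows that limits of $\langle e_k\colon k\in\N\rangle$ along different ultrafilters have different images under $\sigma_\gamma$.

Each $\rho_\gamma(e_k)$ contains a selector $A_k$. This holds by $(\dagger)$ if $\sigma_\gamma(e_k)\in N_\gamma^*$, and because $\rho_\gamma(e_k)\in\N^2$ otherwise. Then
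\[A=\bigcup_k\big(A_k\cap(M_k\times\N)\big)\]
is a selector which belongs to every $\rho_\gamma(e_k)$. Hence it belongs to $\rho_\gamma(x)$ for every accumulation point $x$ of $\{e_k\colon k\in\N\}$. Thus $\{e_k\colon k\in\N\}$ satisfies (b), and $\mathcal D_\gamma$ is dense.

As $\hh=\cc$, there is $E\in\bigcap_{\gamma\le\alpha}\mathcal D_\gamma$. For each $\gamma$ for which $E$ satisfies (b), at most $|X_\alpha|$ points $x\in E'$ have $\sigma_\gamma(x)\in\sigma_\gamma[X_\alpha]$. Choose $x_\alpha\in E'\sm X_\alpha$ different from all these points. If $\gamma\le\alpha$ and $\sigma_\gamma(x_\alpha)\in N_\gamma^*$, then (b) holds for $\gamma$. So $\rho_\gamma(x_\alpha)$ contains a selector and $\sigma_\gamma(x_\alpha)\notin\sigma_\gamma[X_\alpha]$. This gives $(\dagger)$ for $\alpha+1$.

\smallskip
\textit{Verification.} A BJN-sequence on $X$ would be a JN-sequence on $\beta\N$, so there is none. For $\alpha<\cc$, let $\widetilde\rho_\alpha\colon X\to\beta(\N^2)$ be equal to $\rho_\alpha$ on the clopen set $X\cap\sigma_\alpha^{-1}[\ol{N_\alpha}]$ and to $(0,0)$ elsewhere. By $(\dagger)$, this map is separating.

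Let $\eps$ and $\seqn{\lambda_n}$ be as in $(\star)$. Take $n_k$ and $W_k$ from Lemma \ref{lem:disjoint}, and put $C_{n_k}=W_k\cap\supp\lambda_{n_k}$. The points of $\bigcup_kC_{n_k}$ have pairwise disjoint clopen neighbourhoods in $\beta\N$. Define $r\colon\N\to\N^2$ to be $(k,j)$ on the trace of the neighbourhood of the $j$-th point of $C_{n_k}$, and $(0,0)$ on the rest of $\N$. Then $r=r_\alpha$ for some $\alpha$, and $\widetilde\rho_\alpha$ codes $\langle C_{n_k}\colon k\in N_\alpha\rangle$. Since $\lambda_{n_k}(X\sm C_{n_k})\le\eps$, condition $(\star)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $X$ be the space from Proposition \ref{prop:pseudo} or, if $\hh=\cc$, from Proposition \ref{prop:cc}. By Proposition \ref{prop:criterion}, no finite power of $X$ carries a BJN-sequence. The first paragraph of this section now yields the theorem.
\end{proof}

\end{document}
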